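\documentclass{amsart}
\usepackage{amssymb}
\newcommand\x{{\mathbf x}}
\newcommand\y{{\mathbf y}}
\newcommand\bt{{\mathbf t}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{A Short Proof of a Lower Bound on the Growth of Grigorchuk's Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  Laurent Bartholdi showed in 1999, using a computer-generated
  automaton, that the growth $\gamma$ of the first Grigorchuk group
  satisfies $\gamma(n)\succsim e^{n^{0.5157}}$.

  We prove the stronger estimate
  $$\gamma(n)\succsim e^{n^{3/5}}$$
  by hand, directly from the definition of the group. The proof counts
  words in which only two of the three generators $b,c,d$ occur.
\end{abstract}
\maketitle

\section{Introduction}
In 1968 John Milnor asked whether the growth of a finitely generated
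group must be either polynomial or exponential~\cite{milnor}. Rostislav
Grigorchuk gave a negative answer~\cite{grigorchuk:degrees}: the growth
$\gamma$ of the torsion group $G$ he had introduced
in~\cite{grigorchuk:burnside} lies between $e^{\sqrt n}$ and
$e^{n^\beta}$ for some $\beta<1$. The upper exponent was later reduced
to $\alpha_0\approx0.7674$ by Laurent Bartholdi~\cite{bartholdi:upper},
and by Roman Muchnik and Igor Pak~\cite{muchnik-pak}.

The lower exponent was first raised above $1/2$ by Yuri\u\i\ Leonov, who
obtained $0.504$~\cite{leonov:note,leonov}. Bartholdi reached $0.5157$
with a $160$-state automaton found by computer~\cite{bartholdi:lower},
and J\'er\'emie Brieussel reached
$0.5207$~\cite[Corollary~1.4.2]{brieussel}. Finally Anna Erschler and
Tianyi Zheng proved that every exponent below $\alpha_0$ is a lower
bound, by constructing random walks on $G$ with non-trivial Poisson
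boundary~\cite{erschler-zheng}; a simpler version of their construction
gives $0.57$.

The purpose of this note is to give an elementary and self-contained
proof of Bartholdi's theorem, in the following stronger form:
\begin{thm}\label{thm:main}
  The growth function of $G$ with respect to its standard generators
  satisfies
  $$\gamma(n)\ge\exp\big(n^{3/5}/100\big)\qquad\text{for all }n\ge4.$$
  In particular $\gamma(n)\succsim e^{n^{3/5}}\succsim e^{n^{0.5157}}$.
\end{thm}
This is weaker than the main result of~\cite{erschler-zheng}; the
interest lies in the proof.

Grigorchuk's method is to encode two elements of $G$ in a single one,
about $4$ times as long. Leonov and Bartholdi lower the factor $4$ by
algorithms that must handle arbitrary pairs of words. Here we encode
only words that omit one of the generators $b,c,d$. The encoding can be
arranged to omit a generator too, and the omitted letter runs through a
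cycle of length $3$. At one of these three steps the two words can
simply be interleaved, so that the factor is $2$ instead of $4$. A full
cycle therefore encodes $8$ elements at the cost of a factor
$2\cdot4\cdot4=32$, and $\log8/\log32=3/5$.

Both kinds of step have earlier sources. The step with factor $4$ is
Grigorchuk's argument for the bound $e^{\sqrt n}$, in which the error
terms are confined to a finite dihedral group; it is recalled
in~\cite[Section~4]{bartholdi:lower} in terms of Igor Lysionok's
substitution~\cite{lysionok}. The idea of saving length by treating both
words at once is that of Leonov and Bartholdi, and our step with factor
$2$ corresponds to four loops at the state $(a,\lambda)$ of Bartholdi's
automaton. For two equal words it is also part of the substitution used
in~\cite{bartholdi-erschler,erschler-zheng}. What is added here, and
what I have not seen elsewhere, is the restriction to two-letter
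alphabets, which makes the cheap step apply to the whole word at every
third stage.

\section{Growth Functions}
Given a group with a finite symmetric generating set $S$, and a real
number $n\ge0$, we let $\gamma(n)$ be the number of elements that are
products of at most $n$ members of $S$. For non-decreasing functions we
write $\gamma\succsim\delta$ if there is a constant $C$ with
$\gamma(Cn)\ge\delta(n)$ for all $n\ge1$.

Changing the generators, or giving them positive weights, distorts
lengths by a bounded factor. An estimate $\gamma\succsim\delta$ is
therefore independent of these choices. Note also that the second
assertion of Theorem~\ref{thm:main} follows from the first, with
$C=100^{5/3}$.

\section{The Grigorchuk Group}
The group $G$ is generated by four permutations $a,b,c,d$ of the set of
finite binary sequences. They fix the empty sequence, and are given by
\begin{align*}
  a(0v)&=1v,& b(0v)&=0a(v),& c(0v)&=0a(v),& d(0v)&=0v,\\
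  a(1v)&=0v,& b(1v)&=1c(v),& c(1v)&=1d(v),& d(1v)&=1b(v).
\end{align*}
All four are involutions, by induction on the length of $v$. We take
$S=\{a,b,c,d\}$, and use the notation
$$b'=c,\quad c'=d,\quad d'=b;\qquad\quad\bar b=\bar c=a,\quad\bar d=1.$$

Let $H$ be the subgroup generated by the elements $x$ and $axa$, for
$x\in\{b,c,d\}$. Each $h\in H$ acts by $h(0v)=0h_0(v)$ and
$h(1v)=1h_1(v)$ for some $h_0,h_1\in G$, and $\psi(h)=(h_0,h_1)$ defines
an injective homomorphism $\psi:H\to G\times G$. The definitions read
$\psi(x)=(\bar x,x')$ and $\psi(axa)=(x',\bar x)$, so that
\begin{equation}\label{eq:psi}
  \psi(axay)=(x'\bar y,\;\bar xy')\qquad\text{for all }x,y\in\{b,c,d\}.
\end{equation}

We need only the following standard facts.
\begin{lem}\label{lem:small}
  The subgroups $\langle a,c\rangle$ and $\langle a,d\rangle$ have order
  at most $16$. The elements $acac$, $acad$, $adac$, $adad$ are
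  distinct.
\end{lem}
\begin{proof}
  By~\eqref{eq:psi}, the images of these four elements under $\psi$ are
  $$(da,ad),\qquad(d,ab),\qquad(ba,d),\qquad(b,b).$$
  The last gives $(ad)^4=1$, and then the first gives $(ac)^8=1$. This
  bounds the orders of the two dihedral groups. The first coordinates
  $da,d,ba,b$ are distinct, because $da$ and $ba$ change the first digit
  of a sequence while $d$ and $b$ do not, and because $b(00)\ne d(00)$.
\end{proof}

\section{The Growth of $G$}
\begin{defn}
  For a two-element set $E\subset\{b,c,d\}$ and an integer $n\ge1$, put
  $$W_E(n)=\{ax_1ax_2\cdots ax_n\mid x_1,\dots,x_n\in E\}\subset G,
  \qquad f_E(n)=\#W_E(n).$$
\end{defn}
Thus $f_E$ counts group elements, not words, and $f_E(n)\le\gamma(2n)$.
We abbreviate $f_{\{b,c\}}$ to $f_{bc}$, and so on. The map
$E\mapsto E'=\{x'\mid x\in E\}$ permutes the three possible sets
cyclically:
$$\{c,d\}\mapsto\{b,d\}\mapsto\{b,c\}\mapsto\{c,d\}.$$

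The theorem rests on two inequalities, proved in the next section.
\begin{prop}\label{prop:lift}
  For every $n\ge1$ we have
  \begin{enumerate}
  \item[(i)] $f_E(2n)\ge f_{E'}(n)^2$ for $E=\{b,c\}$;
  \item[(ii)] $f_E(4n)\ge f_{E'}(n)^2/16$ for each of the three sets $E$.
  \end{enumerate}
\end{prop}

\begin{cor}\label{cor:cycle}
  For every $n\ge1$ we have $f_{cd}(32n)\ge f_{cd}(n)^8/2^{12}$.
\end{cor}
\begin{proof}
  Apply (ii) twice, and then (i):
  \[f_{cd}(32n)\ge\frac{f_{bd}(8n)^2}{16}\ge\frac{f_{bc}(2n)^4}{16^3}
  \ge\frac{f_{cd}(n)^8}{16^3}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Set $\ell_k=\log_2f_{cd}(2\cdot32^k)$. Then $\ell_0=2$ by
  Lemma~\ref{lem:small}, and $\ell_{k+1}\ge8\ell_k-12$ by
  Corollary~\ref{cor:cycle}. By induction
  $\ell_k\ge(2\cdot8^k+12)/7$, and therefore
  $$\log_2\gamma(4\cdot32^k)\ge\ell_k\ge\tfrac27\,8^k
  \qquad\text{for all }k\ge0.$$
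  Given $n\ge4$, choose $k$ with $4\cdot32^k\le n<128\cdot32^k$. Then
  $8^k>(n/128)^{3/5}>n^{3/5}/19$, so
  \[\ln\gamma(n)\ge\frac{2\ln2}{7\cdot19}\,n^{3/5}
  \ge\frac{n^{3/5}}{100}.\qedhere\]
\end{proof}

\section{Interleaving Words}
Fix $E$ and $n$. To sequences $\x,\y\in E^n$ we attach the elements
\begin{align*}
  u(\x)&=ax_1'\,ax_2'\cdots ax_n'\in W_{E'}(n),\\
  w(\x,\y)&=(ax_1ay_1)(ax_2ay_2)\cdots(ax_nay_n)\in W_E(2n)\cap H.
\end{align*}
Multiplying $n$ instances of~\eqref{eq:psi} gives
\begin{equation}\label{eq:w}
  \psi\big(w(\x,\y)\big)=\big(x_1'\bar y_1\cdots x_n'\bar y_n,\;\;
  \bar x_1y_1'\cdots\bar x_ny_n'\big).
\end{equation}
If no $y_i$ equals $d$, then every $\bar y_i$ is $a$, and the first
coordinate is $a\,u(\x)\,a$. If no $x_i$ equals $d$, the second
coordinate is likewise $u(\y)$.

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
  The map $u:E^n\to W_{E'}(n)$ is onto. Choose a subset $R\subset E^n$
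  on which it is bijective; then $\#R=f_{E'}(n)$, and a sequence
  $\x\in R$ is determined by $u(\x)$.

  (i) Here $d\notin E$, so~\eqref{eq:w} becomes
  $$\psi\big(w(\x,\y)\big)=\big(a\,u(\x)\,a,\;u(\y)\big).$$
  Hence $w:R\times R\to W_E(2n)$ is injective.

  (ii) Pick $t\in E$ with $t\neq d$, and let $\bt=(t,\dots,t)\in E^n$.
  Since $t'\in\{c,d\}$, the group $D=\langle a,t'\rangle$ has order at
  most $16$ by Lemma~\ref{lem:small}. By~\eqref{eq:w},
  $$\psi\big(w(\x,\bt)\big)=\big(a\,u(\x)\,a,\;p(\x)\big),\qquad
  \psi\big(w(\bt,\y)\big)=\big(q(\y),\;u(\y)\big),$$
  where $p(\x)=\bar x_1t'\cdots\bar x_nt'$ and
  $q(\y)=t'\bar y_1\cdots t'\bar y_n$ belong to $D$. The product
  $g=w(\x,\bt)\,w(\bt,\y)$ lies in $W_E(4n)$, and
  $$\psi(g)=\big(a\,u(\x)\,a\,q(\y),\;\;p(\x)\,u(\y)\big).$$
  Suppose that $\x,\y\in R$, and that $g$ and $p(\x)$ are known. The
  second coordinate of $\psi(g)$ yields $u(\y)$, hence $\y$, hence
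  $q(\y)$. The first coordinate then yields $u(\x)$, hence $\x$. The map
  $$R\times R\to W_E(4n)\times D,\qquad(\x,\y)\mapsto\big(g,p(\x)\big)$$
  is therefore injective, and $f_{E'}(n)^2\le16f_E(4n)$.
\end{proof}

\end{document}
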